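\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\msp}{\mathsf{p}}
\newcommand{\msq}{\mathsf{q}}
\newcommand{\nef}{\operatorname{nef}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ratmap}{\dashrightarrow}

\title[Superrigidity of del Pezzo fibrations]{An elementary proof of birational superrigidity for singular del Pezzo fibrations of degree 1}
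\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of Okada's criterion for birational superrigidity of degree $1$ del Pezzo fibrations with $\frac{1}{2}(1,1,1)$ points.
Corti's inequality and Kawamata's lemma on quotient singularities are replaced by direct consequences of one fact: a logarithmic differential form has at most a simple pole along any divisor.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Since the work of Pukhlikov and Grinenko, rigidity of a del Pezzo fibration $X \to \mbP^1$ has been tested by the position of $-K_X$.
The {\it $K^2$-condition} asks that $(-K_X)^2$ lie outside the interior of the cone of curves, and the weaker {\it $K$-condition} asks that $-K_X$ lie outside the interior of the movable cone.
For nonsingular fibrations of degree $1$, Pukhlikov \cite{Puk98} deduced birational superrigidity from the former and Grinenko \cite{Gri} from the latter.
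Rigidity theorems that allow $\frac{1}{2}(1,1,1)$ points were obtained by Krylov \cite{Kry} and Abban--Krylov \cite{AK} in degree $2$, and by Okada \cite{Oka} in degree $1$.
Krylov--Okada--Paemurru--Park \cite{KOPP} later treated $cA_1$ points in degree $1$ under the $K^2$-condition.

The purpose of this paper is to simplify the proof of Okada's theorem, which involves the following condition.

\begin{Def}
Let $F$ be the fiber class of a del Pezzo fibration $X/\mbP^1$ of degree $1$, and let $\nef(X/\mbP^1)$ be the least real number $s$ for which $-K_X + sF$ is nef.
The {\it $K^3_{\delta}$-condition} is the inequality
\[
(-K_X)^3 + \nef(X/\mbP^1) \le \delta.
\]
\end{Def}

\begin{Thm}[{\cite[Theorem 1.4]{Oka}}] \label{mainthm}
Let $\pi \colon X \to \mbP^1$ be a del Pezzo fibration of degree $1$ such that
\begin{enumerate}
\item each singular point of $X$ is a quotient singularity of type $\frac{1}{2}(1,1,1)$, and
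\item each fiber $F_o$, $o \in \mbP^1$, is a hypersurface of degree $6$ in $\mbP(1,1,2,3)$ with $\mcO_{F_o}(-K_X|_{F_o}) \cong \mcO_{F_o}(1)$.
\end{enumerate}
Assume the $K$-condition and the $K^3_{3/2}$-condition.
Then $X/\mbP^1$ is birationally superrigid. Consequently $X$ is irrational.
\end{Thm}

The proof in \cite{Oka} rests on several substantial results.
Nonsingular points are handled by Corti's refinement \cite[Theorem 3.12]{Cor} of the $4n^2$-inequality.
Singular points are handled by Kawamata's lemma \cite[Lemma 7]{Kaw} and a family of test curves on the Kawamata blowup.
The Mori--Prokhorov classification of multiple fibers \cite{MP} and Kawamata--Viehweg vanishing are also invoked.
In \cite{Puk98} and \cite{KOPP}, the required local inequalities are proved by resolving a valuation with a tower of blowups and counting paths in the associated graph.

We use none of these tools, nor inversion of adjunction.
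Our starting point is that the discrepancy of a divisor over $X$ controls how much differentiation can lower orders of vanishing along it (Lemma \ref{lem:jac}).
Differentiating a local equation then serves to exclude curves and singular points together.
Differentiating a resultant gives the estimate at nonsingular points.
Both steps, as well as the Noether--Fano argument, are proved in full below.

The global strategy is not new.
Attaching a number $\lambda_o$ to each fiber and comparing it with the self-intersection of a movable system is due to Pukhlikov \cite{Puk98} and Corti \cite{Cor}, and the test curves in $|\mcO_{F_o}(2)|$ and the final count are those of \cite{Puk98,Oka}.
The local ideas also have precedents.
Bounding a valuation by repeated differentiation is a classical route to Izumi type estimates; see Tougeron \cite{Tou} and Li \cite{Li}.
Projecting the self-intersection to a divisor goes back to Pukhlikov \cite{Puk02} and de Fernex--Ein--Musta\c{t}\u{a} \cite{dFEM}.
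In particular, \eqref{eq:lower} below is a close relative of \cite[Theorem 1.1]{dFEM}, which is proved there with multiplier ideals and degeneration to monomial ideals.
What this paper contributes is Proposition \ref{prop:local} with its elementary proof, and the uniform exclusion argument of Proposition \ref{prop:center}.

\section{Preliminaries}

We work over $\mbC$.
For a prime divisor $E$ over $X$, we write $v_E$ for its valuation and $a_E = a_E(K_X)$ for its discrepancy.
A subscript $\msp$ on an intersection number means the local intersection multiplicity at $\msp$.

\subsection{Mori fiber spaces and superrigidity}

\begin{Def}
A {\it Mori fiber space} $X/S$ is a surjective morphism $X \to S$ of normal projective varieties with connected fibers and $\dim S < \dim X$, such that $X$ is $\mbQ$-factorial and terminal, $-K_X$ is relatively ample and $\rho(X/S) = 1$.
When $\dim X = 3$ and $S = \mbP^1$, we call it a {\it del Pezzo fibration} of {\it degree} $(K_X^2 \cdot F)$, where $F$ is the fiber class.
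\end{Def}

\begin{Def}
Let $X/S$ and $X'/S'$ be Mori fiber spaces.
A birational map $X \ratmap X'$ is {\it square} if it covers a birational map $S \ratmap S'$ and is an isomorphism on generic fibers.
We call $X/S$ {\it birationally superrigid} if all birational maps from $X$ to Mori fiber spaces are square.
\end{Def}

Recall that $\rho(X) = \rho(S) + 1$ for a Mori fiber space.
For a del Pezzo fibration, $K_X$ and $F$ form a basis of $\operatorname{Pic}(X) \otimes \mbQ$, and each fiber has irreducible support.
A subvariety is {\it horizontal} if it dominates $\mbP^1$.

\subsection{Framework of the proof} \label{sec:frame}

Let $\pi \colon X \to \mbP^1$ be a del Pezzo fibration and $f \colon X \ratmap X'$ a birational map to a Mori fiber space $\pi' \colon X' \to S'$.
Resolve $f$ by birational morphisms $\varphi \colon W \to X$ and $\psi \colon W \to X'$ from a nonsingular projective variety.
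Choose a very ample divisor $H' \sim -n'K_{X'} + {\pi'}^*A'$ with $n' > 0$ and $A'$ ample on $S'$, and let
\[
\mcH \sim_{\mbQ} -nK_X + mF
\]
be the birational transform of $|H'|$ on $X$.
It defines a birational map, so $n > 0$ and its general member is a horizontal prime divisor.
Passing to a multiple of $H'$, we assume that the members of $\mcH$ are Cartier.

By a {\it maximal singularity} we mean a $\varphi$-exceptional prime divisor $E$ with $v_E(\mcH) > n a_E$.
For $o \in \mbP^1$, put
\[
\lambda_o := \max_E \frac{v_E(\mcH) - n a_E}{n\, v_E(F_o)},
\]
where $E$ runs over the components of $\varphi^*F_o$.
The non-exceptional component contributes $0$.
Thus $\lambda_o \ge 0$, with equality for all but finitely many $o$.

The next statement is the Noether--Fano inequality in the form we need (cf.\ \cite{Puk98}, \cite{Cor} and \cite[Proposition 2.7]{Oka}).

\begin{Prop} \label{prop:NF}
If no maximal singularity is horizontal and $\sum_o \lambda_o \le m/n$, then $f$ is square.
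\end{Prop}

\begin{proof}
Put $D = K_W + \frac{1}{n}\psi^*H'$. Then
\[
D \sim_{\mbQ} \Bigl(\frac{m}{n} - \sum_o \lambda_o\Bigr)\varphi^*F + \sum_o \lambda_o \varphi^*F_o + \sum_E \Bigl(a_E - \frac{v_E(\mcH)}{n}\Bigr)E,
\]
where $E$ runs over the $\varphi$-exceptional prime divisors.
The right-hand side is effective by hypothesis.
Pushing it forward to $X'$ and restricting to a general fiber of $\pi'$, we get $n \le n'$.
We also have
\begin{equation} \label{eq:D}
D \sim_{\mbQ} \Bigl(\frac{1}{n} - \frac{1}{n'}\Bigr)\psi^*H' + \frac{1}{n'}\psi^*{\pi'}^*A' + \sum_G a_G(K_{X'})\,G,
\end{equation}
where $G$ runs over the $\psi$-exceptional prime divisors, and $a_G(K_{X'}) > 0$ since $X'$ is terminal.

Let $C$ be a general very ample curve on a general fiber $F$.
As $\varphi$ is an isomorphism over a neighborhood of $C$, we may regard $C$ as a curve on $W$, and $(D \cdot C) = \frac{m}{n}(F \cdot C) = 0$.
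Every term of \eqref{eq:D} is nonnegative on $C$.
Hence $\pi' \circ \psi$ contracts $C$, and $C$ misses every $G$.
The curves $C$ sweep out a dense subset of $F$ and any two of them meet, so $\pi' \circ f = g \circ \pi$ for a surjective map $g \colon \mbP^1 \to S'$.
In particular $\rho(X') \le 2$.

We now compare the numbers $N_{\varphi}$ and $N_{\psi}$ of exceptional divisors.
Since $C$ meets every horizontal prime divisor of $X$, every horizontal $\psi$-exceptional divisor is $\varphi$-exceptional.
Among the components of $\varphi^*F_o$, exactly one is not $\varphi$-exceptional, and at least one is not $\psi$-exceptional, because $\psi_*\varphi^*F_o$ is linearly equivalent to the nonzero effective divisor $\psi_*\varphi^*F$.
Therefore
\[
N_{\psi} \le N_{\varphi} = \rho(W) - 2 \le \rho(W) - \rho(X') = N_{\psi}.
\]
So $S'$ is a curve, and $\varphi$ and $\psi$ have the same horizontal exceptional divisors.
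The map $g$ is birational because $\pi' \circ \psi$ has connected fibers.
On the generic fibers, which are nonsingular projective surfaces, neither $f$ nor $f^{-1}$ contracts a curve. Hence $f$ is an isomorphism there.
\end{proof}

\subsection{A differentiation method for valuations}

In this subsection $X$ is a $3$-fold with at most $\frac{1}{2}(1,1,1)$ points.
We write the analytic germ at $\msp \in X$ as $(\mbC^3,0)/\mbZ_r$ with coordinates $x_1,x_2,x_3$.
Here $r = 1$ if $\msp$ is nonsingular, and otherwise $r = 2$ and the generator acts by $-1$.
For an effective Cartier divisor $H$, let $\ord_{\msp} H$ be the order at $0 \in \mbC^3$ of a local equation of $H$.

Let $\varphi \colon W \to X$ be a resolution and $E \subset W$ an exceptional prime divisor, so that $a_E > 0$.
Take a general point $\msq \in E$ and put $\msp = \varphi(\msq)$.
Pulling back to the germ $(W,\msq)$ extends $v = v_E$ to holomorphic germs on $(X,\msp)$.
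If a germ $g$ on $(\mbC^3,0)$ is $\mbZ_r$-semi-invariant, we set $v(g) = v(g^r)/r$, with $v(0) = \infty$.
Partial derivatives and Jacobians of semi-invariants are again semi-invariant.

\begin{Lem} \label{lem:jac}
For nonzero semi-invariants $g_1,g_2,g_3$ with Jacobian $J = \det(\partial g_i/\partial x_j)$, we have
\[
v(g_1) + v(g_2) + v(g_3) \le v(J) + a_E + 1.
\]
\end{Lem}

\begin{proof}
We may assume $J \ne 0$. Consider the meromorphic form
\[
\theta = \frac{dg_1}{g_1} \wedge \frac{dg_2}{g_2} \wedge \frac{dg_3}{g_3} = \frac{J}{g_1g_2g_3}\, dx_1 \wedge dx_2 \wedge dx_3
\]
on $(X,\msp)$.
Since $(dx_1 \wedge dx_2 \wedge dx_3)^{\otimes r}$ generates $\mcO_X(rK_X)$ at $\msp$, the order of $\varphi^*\theta$ along $E$ is $v(J) - \sum v(g_i) + a_E$.
On the other hand, if $u$ is a local equation of $E$, then $\varphi^*(dg_i/g_i)$ is the sum of $v(g_i)\,du/u$ and a form with no pole along $E$.
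As $du \wedge du = 0$, the order of $\varphi^*\theta$ is at least $-1$.
\end{proof}

The first consequence is well known; at a singular point it is a case of \cite[Lemma 7]{Kaw}.

\begin{Lem} \label{lem:mult}
For an effective Cartier divisor $H$ and any point $\msp$ of $\varphi(E)$, we have $v_E(H) \le a_E \ord_{\msp} H$.
\end{Lem}

\begin{proof}
By semicontinuity of the order of a function on $\mbC^3$, it is enough to treat the general point $\msp = \varphi(\msq)$.
Choose the coordinates so that $x_1$ and $x_2$ vanish on $\varphi(E)$, and let $\{i,j,k\} = \{1,2,3\}$.
The product $x_jx_k$ is a function on $(X,\msp)$ vanishing on $\varphi(E)$, so $v(x_jx_k) \ge 1$.
Lemma \ref{lem:jac} for $(g,x_j,x_k)$ therefore gives
\[
v(\partial g/\partial x_i) \ge v(g) - a_E
\]
for every semi-invariant $g$.
A local equation of $H$ has a partial derivative of order $\ord_{\msp} H$ which is a unit. Hence $0 \ge v(H) - a_E \ord_{\msp} H$.
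\end{proof}

The second consequence takes the place of Corti's inequality.

\begin{Prop} \label{prop:local}
Suppose that $\varphi(E)$ is a nonsingular point $\msp$, with local coordinates $t,y,z$.
Let $H_1,H_2$ be effective divisors through $\msp$ with no common component, neither of which contains the curve germ $(t = y = 0)$.
Near $\msp$ write $H_1 \cdot H_2 = Z' + Z''$, where $Z'$ consists of the components lying in $(t = 0)$, and put
\[
k = (Z' \cdot \dv y)_{\msp}, \qquad l = (Z'' \cdot \dv t)_{\msp}.
\]
Then there are positive integers $b,c$ such that
\[
v(t) + b + c \le a_E + 1 \qquad \text{and} \qquad v(H_1)\,v(H_2) \le c\,\bigl(k\,v(t) + l\,b\bigr).
\]
\end{Prop}

\begin{proof}
Let $B = \mbC\{t,y\}$ and $\mcO = \mbC\{t,y,z\}$ be the rings of convergent power series. Define
\[
\begin{split}
b &= \sup\{\, v(g) - v(\partial_y g) \mid g \in B,\ \partial_y g \ne 0 \,\}, \\
c &= \sup\{\, v(h) - v(\partial_z h) \mid h \in \mcO,\ \partial_z h \ne 0 \,\}.
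\end{split}
\]
Then $b \ge v(y) \ge 1$ and $c \ge v(z) \ge 1$.
The Jacobian of $(t,g,h)$ is $\partial_y g \cdot \partial_z h$.
Hence Lemma \ref{lem:jac} gives $v(t) + b + c \le a_E + 1$, and in particular $b$ and $c$ are finite.

By Weierstrass preparation, $H_1$ and $H_2$ are defined by Weierstrass polynomials $P_1,P_2 \in B[z]$.
Extend $v$ to an algebraic closure of the fraction field of $\mcO$, and factor
\[
P_1 = \prod_i (z - \alpha_i), \qquad P_2 = \prod_j (z - \beta_j).
\]
We estimate the value of the resultant $R = \prod_{i,j}(\alpha_i - \beta_j) \in B \setminus \{0\}$ from both sides.

Let $\alpha$ be a root of $P \in \{P_1,P_2\}$. We claim that $0 \le v(z - \alpha) \le c$.
The first inequality holds because $\alpha$ is integral over $B$.
For the second, use Taylor's formula
\[
-P = \sum_{s \ge 1} \frac{(\alpha - z)^s}{s!}\, \partial_z^s P.
\]
We have $v(\partial_z^s P) \ge v(P) - sc$.
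If $v(z - \alpha) > c$, then every term on the right has value greater than $v(P)$, which is absurd.
The claim yields
\[
v(\alpha_i - \beta_j) \ge \min\{v(z - \alpha_i),\, v(z - \beta_j)\} \ge \frac{v(z - \alpha_i)\,v(z - \beta_j)}{c}.
\]
Summing over $i$ and $j$, we obtain
\begin{equation} \label{eq:lower}
v(R) \ge v(H_1)\,v(H_2)/c.
\end{equation}

Next, $R$ is the determinant of multiplication by $P_2$ on the free $B$-module $\mcO/(P_1)$.
So its order at a height one prime of $B$ is the length of $\mcO/(P_1,P_2)$ at that prime.
In other words, $\dv R = \pr_*(H_1 \cdot H_2)$, where $\pr(t,y,z) = (t,y)$.
The cycle $\pr_*Z'$ is a multiple of the line $(t = 0)$, and $\pr_*Z''$ does not contain this line.
By the projection formula, $R = t^kR_0$, where $R_0 \in B$ and $R_0(0,y)$ has order $l$.
Thus $\partial_y^l R_0$ is a unit, whence $v(R_0) \le lb$ and
\[
v(R) \le k\,v(t) + l\,b.
\]
Together with \eqref{eq:lower}, this proves the proposition.
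\end{proof}

\begin{Rem}
For general $t$ and $y$ we have $k = 0$ and $l = \mult_{\msp}(H_1 \cdot H_2)$.
Since $4bc \le (b+c)^2 \le a_E^2$, we get $\mult_{\msp}(H_1 \cdot H_2) \ge 4\,v(H_1)v(H_2)/a_E^2$.
So the proposition also contains the classical $4n^2$-inequality.
\end{Rem}

\subsection{A result on the fibers}

Condition (2) of Theorem \ref{mainthm} enters only through the following variant of \cite[Lemma 2.10, Remark 3.1]{Oka}.
It does not require the fiber to be reduced.

\begin{Lem} \label{lem:test}
Let $X/\mbP^1$ satisfy \emph{(1)} and \emph{(2)} of Theorem \ref{mainthm}.
Given $\msp \in F_o$ and finitely many irreducible curves $\Gamma \subset F_o$ through $\msp$, there is $y \in \mcO_{X,\msp}$ with $y(\msp) = 0$ which vanishes identically on none of these curves and satisfies
\[
(\Gamma \cdot \dv y)_{\msp} \le (-2K_X \cdot \Gamma)
\]
for each of them.
\end{Lem}

\begin{proof}
Let $s_0,s_1,s_2,s_3$ be coordinates of weights $1,1,2,3$.
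By (2), the degree of a curve in $F_o$ is its intersection number with $-K_X$, and by (1) this lies in $\frac{1}{2}\mbZ$.
Suppose that the equation of $F_o$ has no term $s_3^2$, so that it reads $s_3g_3 + g_6 = 0$ with $g_3,g_6 \in \mbC[s_0,s_1,s_2]$.
The forms $g_3,g_6$ have a common zero in $\mbP(1,1,2)$, which after a coordinate change is $(1\!:\!0\!:\!0)$ or $(0\!:\!0\!:\!1)$.
Then $F_o$ contains the curve $(s_1 = s_2 = 0)$ of degree $1/3$ or the curve $(s_0 = s_1 = 0)$ of degree $1/6$, a contradiction.

Hence the sections $s_0^2, s_0s_1, s_1^2, s_2$ of $\mcO_{F_o}(2)$ have no common zero, and they define a finite morphism $F_o \to \mbP^3$.
Pull back a general hyperplane through the image of $\msp$, and let $y$ be any lift to $\mcO_{X,\msp}$ of a local equation of this pullback.
\end{proof}

\section{Birational superrigidity in degree $1$}

Let $\pi \colon X \to \mbP^1$ be a del Pezzo fibration of degree $1$ satisfying (1) and (2) of Theorem \ref{mainthm}.
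Let $f \colon X \ratmap X'$ be a birational map to a Mori fiber space, and keep the notation of Section \ref{sec:frame}.
Take general $H_1,H_2 \in \mcH$, so that $v_E(H_i) = v_E(\mcH)$ for every $\varphi$-exceptional $E$.
Let $Z = H_1 \cdot H_2$, and let $Z_o$ be the part of this effective $1$-cycle supported in $F_o$.
Since the degree is $1$, we have
\begin{equation} \label{eq:numbers}
(-K_X \cdot H_i \cdot F) = n, \qquad (F \cdot Z) = n^2.
\end{equation}

To a point $\msp \in F_o$ we attach two functions.
One is a local equation $t$ of $F_o$.
The other is the function $y$ given by Lemma \ref{lem:test} for the components through $\msp$ of $H_1 \cdot F_o$, $H_2 \cdot F_o$ and $Z_o$.
Thus the following intersections are proper at $\msp$, and
\begin{equation} \label{eq:test}
(H_i \cdot \dv t \cdot \dv y)_{\msp} \le 2n, \qquad (Z_o \cdot \dv y)_{\msp} \le (-2K_X \cdot Z_o).
\end{equation}

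\begin{Prop} \label{prop:center}
The center on $X$ of a maximal singularity is a nonsingular point, at which $dt$ and $dy$ are linearly independent.
\end{Prop}

\begin{proof}
Let $\Gamma$ be the center and $\msp$ any point of $\Gamma$.
By Lemma \ref{lem:mult}, we have $\ord_{\msp} H_i > n$.
Let $h$ be a local equation of $H_1$.
On the cover $(\mbC^3,0) \to (X,\msp)$ of degree $r$, the first inequality of \eqref{eq:test} becomes
\[
\dim_{\mbC} \mcO_{\mbC^3,0}/(h,t,y) \le 2rn.
\]
The left-hand side is at least the product of the orders of any three generators of the ideal \cite[Corollary 12.4]{Ful}.
If $r = 2$, then $t$ and $y$ are even functions vanishing at $0$, so this product exceeds $4n$.
If $r = 1$ and $dt,dy$ are dependent at $\msp$, then one of $t,y$ can be replaced by a linear combination of order at least $2$, so the product exceeds $2n$.
Both cases are impossible.
Hence $X$ is nonsingular at every point of $\Gamma$, and $dt,dy$ are independent there.

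Suppose that $\Gamma$ is a curve. Then $\mult_{\Gamma} H_i > n$.
If $\Gamma$ is horizontal, then $(F \cdot Z) > n^2 (F \cdot \Gamma) \ge n^2$.
If $\Gamma \subset F_o$, then $(-K_X \cdot H_1 \cdot F_o) > n(-K_X \cdot \Gamma) \ge n$, because $-K_X$ is $\pi$-ample and is Cartier near $\Gamma$.
Either inequality contradicts \eqref{eq:numbers}.
\end{proof}

\begin{Prop} \label{prop:vertical}
If $\lambda_o > 0$, then $(-K_X \cdot Z_o) \ge \bigl(\frac{3}{2} + 2\lambda_o\bigr)n^2$.
\end{Prop}

\begin{proof}
Let $E$ attain the maximum in the definition of $\lambda_o$, and put $a = a_E$ and $e = v_E(F_o) \ge 1$.
Then $E$ is a maximal singularity with $v_E(H_i) = n(a + \lambda_oe)$.
By Proposition \ref{prop:center}, its center is a nonsingular point at which $t,y$ extend to local coordinates $t,y,z$.
By \eqref{eq:test}, neither $H_i$ contains the germ $(t = y = 0)$.
So Proposition \ref{prop:local} applies with $Z' = Z_o$, and \eqref{eq:numbers} and \eqref{eq:test} give $l \le n^2$ and $k \le (-2K_X \cdot Z_o)$.
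We obtain positive integers $b,c$ with $a - c \ge e + b - 1$ and
\[
\begin{split}
\frac{ke}{n^2} &\ge \frac{(a + \lambda_oe)^2}{c} - b \\
&\ge 4(a + \lambda_oe - c) - b \\
&\ge 4\lambda_oe + 4e + 3b - 4 \ \ge\ (4\lambda_o + 3)e.
\end{split}
\]
Here the second inequality is $(a + \lambda_oe - 2c)^2 \ge 0$, and the last one is $e + 3b \ge 4$.
Dividing by $e$ gives $(-2K_X \cdot Z_o) \ge k \ge (3 + 4\lambda_o)n^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
No maximal singularity is horizontal, by Proposition \ref{prop:center}.
In view of Proposition \ref{prop:NF}, it remains to show that $\sum_o \lambda_o \le m/n$.

We have $m \ge 0$.
Otherwise $-nK_X \sim_{\mbQ} \mcH - mF$ would be a positive combination of two independent movable classes, contrary to the $K$-condition.
So we may assume that some $\lambda_o$ is positive.
The class $L = -K_X + \nef(X/\mbP^1)F$ is nef and agrees with $-K_X$ on curves in fibers.
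By Proposition \ref{prop:vertical} and the $K^3_{3/2}$-condition,
\[
\begin{split}
\Bigl(\frac{3}{2} + 2\sum_o \lambda_o\Bigr)n^2 &\le \sum_o (L \cdot Z_o) \le (L \cdot Z) \\
&= \bigl((-K_X)^3 + \nef(X/\mbP^1)\bigr)n^2 + 2mn \le \frac{3}{2}n^2 + 2mn.
\end{split}
\]
Hence $\sum_o \lambda_o \le m/n$ and $f$ is square.
This proves that $X/\mbP^1$ is birationally superrigid.
A birational map from $X$ to $\mbP^3$, viewed as a Mori fiber space over a point, could not be square, so $X$ is irrational.
\end{proof}

\end{document}
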